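\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[vmargin=1.25in,hmargin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Normal forms and sharp blowup thresholds for nonconservative nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the solutions of $iu_t=\triangle u+u^p$ on $\T^d$ with non-negative Fourier modes, for every $p$, every $d$ and data of any size. On a rational torus a solution is periodic, scatters, or blows up in finite time. On every irrational torus there are also global unbounded solutions. For monochromatic data a single amplitude separates periodic orbits from blowup. When $p=2$ we locate it in $[3.1,3.8)$ without computer assistance; the previous bounds were $3$ and $6$. The same method produces arbitrarily small real initial data which blow up, and so disproves a conjecture of Cho, Okamoto and Sh\=oji.
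\end{abstract}

\bigskip
\centerline{{\bf AMS subject classifications}}
\medskip
\centerline{35B10, 35B44, 35Q55, 37K10}

\section{Introduction}

This paper concerns the long time behavior of solutions to
\begin{equation}\label{eq:NLS}
iu_t=\triangle u+u^p,\qquad u(0)=u_0,\qquad x\in\T^d=\prod_{i=1}^d\R/\tfrac{2\pi}{\omega_i}\Z ,
\end{equation}
where $p\ge2$ is an integer and $\omega_i>0$. The equation has no gauge symmetry and no analytic conserved quantity \cite{JLT22}, so the usual criteria for global existence and blowup are unavailable.

Jaquette \cite{Jaq21} showed that on the invariant subspace of functions with non-negative Fourier modes, the Fourier coefficients of a solution can be found one at a time by quadrature. He proved that small data on strictly positive modes give (quasi)periodic orbits. For $(p,d)=(2,1)$ and $u_0=Ae^{i\omega x}$ he proved periodicity when $|A|\le3\omega^2$, with computer assistance, and blowup when $|A|\ge6\omega^2$. His numerics place a transition near $3.37\omega^2$. He left open the dynamics on the rest of the subspace, and suggested that there is an infinite hierarchy of singular conserved quantities. Nakanishi and Wang \cite{NW24} have since solved very general equations with one-sided spectrum globally, but in a space so large that solutions continue through a classical blowup.

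We give a classification on the whole subspace. For $n\in\N^d$, where $0\in\N$, we write $|n|=\sum n_i$, $n^2=(n_1^2,\dots,n_d^2)$ and $\lambda_n=\omega^2\cdot n^2=\sum\omega_i^2n_i^2$. Functions are identified with their sequences of Fourier coefficients, so that $e^{-it\triangle}$ multiplies the $n$th coefficient by $e^{i\lambda_nt}$.

\begin{definition}
For $s\ge0$ let $A_s$ be the Wiener algebra with norm $\|u\|=\sum_{n\in\Z^d}(1+|n|)^s|\hat u(n)|$. Let $A_s^+$ consist of its elements with spectrum in $\N^d$, and $A_s^\circ\subset A_s^+$ of those with zero mean. The resonant product on $A^\circ_s$ is
\[
(f\star h)_n=\sum_{k+l=n,\ k\cdot l=0}f_kh_l .
\]
\end{definition}

This product is commutative and associative, and any product of more than $d$ factors vanishes. Hence the flow of $i\dot P=P^{\star p}$ is the polynomial map
\[
\Gamma_t\psi=\sum_{m\ge0}\binom{-1/(p-1)}{m}\big(i(p-1)t\big)^m\,\psi^{\star(1+m(p-1))},
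\]
which is the identity if $p>d$. Our first result replaces solvability by quadrature with a global change of variables, and supplies the conjectured hierarchy.

\begin{theorem}\label{thm:NF}
\begin{enumerate}[(a)]
\item There is a biholomorphic map $\cN$ from all of $A_s^\circ$ onto an open set $\cO_s\subset A_s^\circ$, with $\cN(0)=0$, such that every solution of \eqref{eq:NLS} in $A_s^\circ$ satisfies
\begin{equation}\label{eq:conj}
\cN(u(t))=e^{-it\triangle}\Gamma_t\,\cN(u_0).
\end{equation}
The solution exists exactly as long as the right side stays in $\cO_s$.
\item On the open dense set $\mathcal U=\{\phi\in A_s^+: i\phi_0^{p-1}\notin(-\infty,0]\}$ there are holomorphic conserved quantities $I_n$, $n\in\N^d\setminus\{0\}$, which together with $\phi_0$ determine $\phi$.
\end{enumerate}
\end{theorem}

Let $H$ be the closure of the line $\{\omega^2t:t\in\R\}$ in $(\R/2\pi\Z)^d$. We call $u$ \emph{(quasi)periodic} if $u(t)=U(\omega^2t)$ for a continuous $U:H\to A_s$. The torus $\T^d$ is \emph{rational} if the line is closed, and then $T_\omega$ denotes its period. This is always the case for $d=1$. We write $T_{max}$ for the maximal forward time of existence.

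\begin{theorem}\label{thm:Class}
Let $u$ solve \eqref{eq:NLS} with $u_0=\phi\in A_s^+$.
\begin{enumerate}[(a)]
\item Suppose $\phi_0\ne0$ and put $g(t)=1+i(p-1)\phi_0^{p-1}t$. Either $T_{max}<\infty$, or there is $\psi\in A_s^\circ$ such that, in $A_s$,
\[
u(t)=\phi_0\,g(t)^{-\frac1{p-1}}+g(t)^{-\frac p{p-1}}\big(e^{-it\triangle}\psi+O(1/t)\big),\qquad t\to+\infty .
\]
\item If $\phi_0=0$ and $\cN(\phi)^{\star p}\ne0$, then $u$ blows up in finite time in both time directions.
\item If $\phi_0=0$ and $\cN(\phi)^{\star p}=0$, then $u$ is (quasi)periodic if and only if it is bounded on $[0,T_{max})$. This holds whenever $\|\phi\|$ is small. On a rational torus, either $u$ has period $T_\omega$ or $T_{max}<T_\omega$.
\item On every irrational torus and for every $p$, there is a solution which lies in every $A_s^\circ$ for all $t\in\R$ and is unbounded in $A_0$.
\end{enumerate}
\end{theorem}

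Thus ``periodic, scattering or blowup'' is a complete list on rational tori, and its (quasi)periodic analogue fails on all other tori. The theorem also decides when the strict positivity assumed in \cite[Theorem 1.6]{Jaq21} can be dropped.

\begin{example}
If $p>d$, every small $\phi\in A_s^\circ$ gives a (quasi)periodic solution. If $p\le d$, the coefficient of $\cN(\phi)^{\star p}$ at $e_1+\dots+e_p$ is $p!\,\phi_{e_1}\cdots\phi_{e_p}$, so an open dense subset of $A_s^\circ$ blows up. For instance, when $p=d=2$ the data $\epsilon(e^{i\omega_1x_1}+e^{i\omega_2x_2})$ blow up for every $\epsilon\ne0$.
\end{example}

The next result sharpens \cite[Theorem 1.5]{Jaq21}. It covers every amplitude, including the critical one, and every $p$.

\begin{theorem}\label{thm:Mono}
Let $d=1$ and $u_0(x)=Ae^{i\omega x}$. There is a constant $A_p^*\in(0,\infty)$, given by \eqref{eq:Astar}, with the following properties.
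\begin{enumerate}[(a)]
\item If $|A|<A_p^*\,\omega^{2/(p-1)}$, the solution is real analytic and has period $2\pi/\omega^2$.
\item If $|A|\ge A_p^*\,\omega^{2/(p-1)}$, it blows up at a time $T_{max}\le\pi/(2\omega^2)$. For $p=2$ its $L^2$ norm is unbounded on $[0,T_{max})$.
\item We have $3.1\le A_2^*<3.8$.
\end{enumerate}
\end{theorem}

Our method is not confined to the integrable subspace. Cho, Okamoto and Sh\=oji \cite{COS16} conjectured that for $(p,d)=(2,1)$ all real initial data give global solutions; see \cite[Conjecture 1.1]{Jaq24}. Jaquette \cite{Jaq24} gave numerical and heuristic evidence of blowup for data on the strong stable manifold of the heat equation $v_\tau=v_{xx}+v^2$, and attributed it to resonances on that manifold. Fiedler and Stuke \cite{FS24} proved blowup from real data on heteroclinic heat orbits for the nonlinearity $6u^2-\lambda$, but they need $\lambda>0$.

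\begin{theorem}\label{thm:Real}
Let $(p,d)=(2,1)$. There is a sequence of real-valued, even, real analytic initial data, tending to $0$ in every $A_s$, whose solutions blow up in finite time in the $L^\infty$ norm.
\end{theorem}

The proofs use complex time in both directions. In the lower half plane the equation is a backward heat equation, which has good estimates on non-negative modes. This yields $\cN$, a map of Poincar\'e--Dulac type analogous to the normalization map of Foias and Saut \cite{FS87}. In the upper half plane a global solution must extend holomorphically in both $t$ and $x$. Holomorphic solutions obey a universal bound, which we prove by a doubling argument in the spirit of \cite{PQS07}, and this bound forbids secular growth. The proof of Theorem \ref{thm:Class} (d) adapts the idea of Kesten's pattern theorem \cite{Kes63} to trees. In Theorem \ref{thm:Real}, the choice of data comes from \cite{Jaq24}, and the plan of contradicting global existence along a heat orbit by complex analysis comes from \cite{FS24}.

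Some questions remain. We do not determine $A_2^*$ beyond the bounds above, and we know no closed form for it. We also do not prove that all nonzero real data on the strong stable manifold blow up, as is conjectured in \cite{Jaq24}.

The paper is organized as follows. Section \ref{sec:NF} proves Theorem \ref{thm:NF} and Theorem \ref{thm:Class} (a). Section \ref{sec:Blowup} proves the universal bound and the rest of Theorem \ref{thm:Class}. Sections \ref{sec:Mono} and \ref{sec:Real} treat monochromatic and real data.

\section{Integrability and normal forms}\label{sec:NF}

We first recall the local theory. Since $A_s$ is a Banach algebra and $|e^{i\lambda_nt}|\le1$ for $\im t\ge0$, Duhamel's formula gives a solution of norm at most $2\|u_0\|$ on the half disc $\{|t|\le c\|u_0\|^{1-p},\ \im t\ge0\}$, holomorphic in its interior. The solution depends holomorphically on $u_0$. The time $T_{max}$ is lower semicontinuous in $u_0$, and if it is finite then $\|u(t)\|\to\infty$ as $t\to T_{max}$. It does not depend on $s$, because $\|u^p\|_{A_s}\le C\|u\|_{A_0}^{p-1}\|u\|_{A_s}$. The symmetry $u\mapsto\overline{u(-t,-x)}$, which conjugates the Fourier coefficients, lets us restrict attention to forward time.

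For $u_0=\phi\in A_s^+$ the Fourier coefficients of $u$ satisfy the triangular system
\begin{equation}\label{eq:Fourier}
\dot a_n=i\lambda_na_n-i(a^p)_n,\qquad a_n(0)=\phi_n .
\end{equation}
For any sequence $\phi$ with $\phi_0=0$, this system defines entire functions $a_n(t)$, whether or not their Fourier series converges. The following lemma extends \cite[Lemma 2.6]{Jaq21}. Inequalities between vectors are componentwise.

\begin{lemma}\label{lem:coef}
If $\phi_0=0$, then
\[
a_n(t)=\sum_{n\le j\le n^2}c_{n,j}(t)\,e^{i\omega^2\cdot j\,t}
\]
with polynomials $c_{n,j}$. Put $\psi_n=c_{n,n^2}(0)$. Then $\psi_n-\phi_n$ is a real polynomial in the $\phi_k$ with $|k|<|n|$, and $c_{n,n^2}(t)=(\Gamma_t\psi)_n$. If $\psi^{\star p}=0$, then all the $c_{n,j}$ are constant, and
\begin{equation}\label{eq:rec}
(\lambda_n-\omega^2\cdot j)\,c_{n,j}=(c^p)_{n,j},
\end{equation}
where $c^p$ is the Cauchy product in both indices.
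\end{lemma}

\begin{proof}
We use induction on $|n|$. A term of $(a^p)_n$ has indices $n=\sum k_i$ and $j=\sum j_i$ with $k_i\le j_i\le k_i^2$. Hence $n\le j\le n^2$, and $j=n^2$ exactly when the $k_i$ are pairwise orthogonal and every $j_i=k_i^2$. It suffices to solve
\[
\dot c_{n,j}=i(\lambda_n-\omega^2\cdot j)c_{n,j}-i(c^p)_{n,j}.
\]
For $j\ne n^2$ we have $\lambda_n-\omega^2\cdot j>0$. There is then a unique polynomial solution, which is constant if the forcing is constant. For $P_n=c_{n,n^2}$ the equation reads $i\dot P_n=(P^{\star p})_n$, and $P_n(0)$ is fixed by $a_n(0)=\phi_n$. Finally, $P$ is constant if and only if $\psi^{\star p}=0$, and for real $\phi$ all the $c_{n,j}(t)$ are real on the imaginary axis.
\end{proof}

We define $\cN(\phi)=\psi$. Being triangular, $\cN$ is a bijection of the set of all sequences with zero mean. The part of $a_n(t)$ with frequency $\lambda_n$ is $(\Gamma_t\psi)_ne^{i\lambda_nt}$, so translating in time gives \eqref{eq:conj} in each coordinate. It remains to control norms.

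For a tuple $\bk=(k_1,\dots,k_r)$ of nonzero elements of $\N^d$ put
\[
\Omega(\bk)=\lambda_{k_1+\dots+k_r}-\lambda_{k_1}-\dots-\lambda_{k_r},\qquad \gamma=\frac{\min_i\omega_i^2}{d(d+1)} .
\]
Then $\Omega(\bk)=0$ if the $k_i$ are pairwise orthogonal, and $\Omega(\bk)\ge\gamma$ otherwise. Assign to each $k_i$ one coordinate in which it is nonzero, and suppose the $m$th coordinate is used $r_m$ times. Since $\sum r_m(r_m-1)\ge r^2/d-r$, we get
\begin{equation}\label{eq:Omega}
\Omega(\bk)\ge\gamma r^2\qquad\text{for } r>d .
\end{equation}

\begin{lemma}\label{lem:backward}
Let $\mu_2,\dots,\mu_p$ be continuous functions on $[0,\infty)$, bounded by $K$. Suppose that $b(0)\in A_s^\circ$ and that, for $n\ne0$,
\begin{equation}\label{eq:b}
b_n'(\sigma)=\sum_{m=2}^p\mu_m(\sigma)\sum_{k_1+\dots+k_m=n}e^{-\Omega(\bk)\sigma}\,b_{k_1}\cdots b_{k_m}.
\end{equation}
Then $\|b(\sigma)\|\le C(1+\sigma)^d$, with $C$ uniform for $b(0)$ in bounded sets. If the $\mu_m$ are integrable, then $\|b(\sigma)\|$ is bounded.
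\end{lemma}

\begin{proof}
Put $B_\bk=e^{-\Omega(\bk)\sigma}b_{k_1}\cdots b_{k_r}$. The product rule gives the linear system
\begin{equation}\label{eq:B}
B_\bk'=-\Omega(\bk)B_\bk+\sum_{m=2}^p\mu_m\sum_{\bk'}B_{\bk'},
\end{equation}
where the inner sum runs over all ways to split one entry of $\bk$ into $m$ consecutive entries. A tuple $\bk'$ of length $r+m-1$ arises in exactly $r$ ways.

Fix $N$. Let $Y_r$ be the sum of $(1+|n|)^s|B_\bk|$ over the $r$-tuples whose sum $n$ has $|n|\le N$. Then $Y_r=0$ for $r>N$, and $Y_r(0)\le R^r$ with $R=\max(1,\|b(0)\|)$. By \eqref{eq:Omega} and Duhamel's formula,
\[
\sup_\sigma Y_r\le R^r+\frac{K}{\gamma r}\sum_{m=2}^p\sup_\sigma Y_{r+m-1}\qquad(r>d).
\]
Downward induction gives $\sup Y_r\le2R^r$ for all $r>d$ with $\gamma r\ge2KpR^{p-1}$. Finitely many further steps bound $\sup Y_r$ for every $r>d$, independently of $N$. For $r\le d$ we use
\[
Y_r(\sigma)\le R^r+r\sum_{m=2}^p\int_0^\sigma|\mu_m|\,Y_{r+m-1}.
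\]
Each of these $d$ steps loses at most a factor $C(1+\sigma)$, and only a constant if the $\mu_m$ are integrable. Letting $N\to\infty$ in $Y_1$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NF} (a)]
The functions $b_n(\sigma)=e^{-\lambda_n\sigma}a_n(-i\sigma)$ solve \eqref{eq:b} with $\mu_p=-1$ and all other $\mu_m=0$. That is,
\[
b'=-b^{\star p}+E(\sigma,b),
\]
where $E(\sigma,\cdot)$ comes from a $p$-linear map on $A_s^\circ$ of norm at most $e^{-\gamma\sigma}$. The flow of the first term is $\Gamma_{-i\sigma}$. Hence $\beta=\Gamma_{i\sigma}b$ solves
\begin{equation}\label{eq:beta}
\beta'=D\Gamma_{i\sigma}(\Gamma_{-i\sigma}\beta)\,E(\sigma,\Gamma_{-i\sigma}\beta),\qquad\beta(0)=\phi .
\end{equation}
The right side is a polynomial in $\beta$ of fixed degree, with coefficients $O(e^{-\gamma\sigma/2})$. By Lemma \ref{lem:backward} the solution exists in $A_s^\circ$ for all $\sigma\ge0$ and grows at most polynomially. So $\beta'$ decays exponentially, and $\beta$ is bounded and converges, uniformly for $\phi$ in bounded sets. By Lemma \ref{lem:coef}, each $b_n(\sigma)-(\Gamma_{-i\sigma}\psi)_n$ decays exponentially. The limit of $\beta$ is therefore $\psi=\cN(\phi)$.

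Thus $\cN$ is the flow map from $\sigma=0$ to $\sigma=\infty$ of a holomorphic vector field whose bound and Lipschitz constant on each ball are integrable in $\sigma$. Such a flow can be solved backward from $\sigma=\infty$ near any given trajectory. It follows that $\cO_s=\cN(A_s^\circ)$ is open and that $\cN$ is biholomorphic onto it. Gr\"onwall's inequality also gives
\begin{equation}\label{eq:bilip}
\|\phi-\tilde\phi\|\le C(R)\,\|\cN(\phi)-\cN(\tilde\phi)\|\qquad\text{for }\|\phi\|,\|\tilde\phi\|\le R.
\end{equation}
If the right side of \eqref{eq:conj} stays in $\cO_s$ on $[0,T]$, its preimage is a continuous curve in $A_s^\circ$ with coordinates $a_n(t)$. Hence $T_{max}>T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NF} (b) and Theorem \ref{thm:Class} (a)]
If $\phi\notin\mathcal U$ and $\phi_0\ne0$, the mean $a_0=\phi_0g^{-1/(p-1)}$ blows up in finite forward time. So let $\phi\in\mathcal U$, in which case $g$ has no zero on $[0,\infty)$. For $n\ne0$ write $a_n=g^{-p/(p-1)}e^{i\lambda_nt}b_n$. Then \eqref{eq:Fourier} becomes
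\begin{equation}\label{eq:scatter}
i\dot b_n=\sum_{m=2}^p\binom pm\phi_0^{p-m}g(t)^{-m}\sum_{k_1+\dots+k_m=n}e^{-i\Omega(\bk)t}\,b_{k_1}\cdots b_{k_m}.
\end{equation}
The coefficients $g^{-m}$ are integrable on $[0,\infty)$, locally uniformly in $\phi_0$. By induction $b_n(t)$ has a limit $\psi_n$ as $t\to+\infty$. Moreover $\psi_n-\phi_n$ is a polynomial in the $\phi_k$ with $0<|k|<|n|$, whose coefficients are holomorphic in $\phi_0$.

The function $\vartheta(\phi)=1/(i(p-1)\phi_0^{p-1})$ satisfies $\vartheta(a(t))=\vartheta(\phi)+t$. Define
\[
I_n(\phi)=\lim_{t\to+\infty}a_n(t)\,a_0(t)^{-p}e^{-i\lambda_n\vartheta(a(t))}=\phi_0^{-p}e^{-i\lambda_n\vartheta(\phi)}\psi_n .
\]
The first expression is invariant under the flow. The second is holomorphic and triangular in $\phi$. This proves Theorem \ref{thm:NF} (b).

Now assume $T_{max}=\infty$. Choose $t_1\ge1$ so that $|g(t)|\ge c|t|$ on the quadrant $D=\{\re t\ge t_1,\ \im t\le0\}$. There $|e^{-i\Omega t}|\le1$. By induction each $b_n$ extends to a bounded holomorphic function on $D$ with $\dot b_n=O(|t|^{-2})$. Hence $b_n(t)\to\psi_n$ as $|t|\to\infty$ in any direction in $D$. The functions $e^{i\lambda_nt_1}b_n(t_1-i\sigma)$ solve \eqref{eq:b} with bounded integrable $\mu_m$, and their initial values lie in $A_s^\circ$ because $u(t_1)\in A_s^+$. Lemma \ref{lem:backward} and Fatou's lemma give $\psi\in A_s^\circ$.

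For $t_2$ large, the contraction principle now gives a bounded solution of \eqref{eq:scatter} in $A_s^\circ$ on $[t_2,\infty)$ which equals $\psi+O(1/t)$. By induction on $|n|$, its coordinates are the $b_n$.
\end{proof}

\section{Quasiperiodicity and blowup}\label{sec:Blowup}

Throughout we write $\alpha=2/(p-1)$.

\begin{lemma}\label{lem:universal}
If $u$ is a holomorphic solution of $iu_t=\triangle u+u^p$ on a polydisc $\{|t-t_0|<r^2,\ |x_i-x_{0,i}|<r\}$, then
\[
|u(t_0,x_0)|\le C_0r^{-\alpha},\qquad C_0=\big(2^{\alpha+2}(2d+1)\big)^{1/(p-1)} .
\]
\end{lemma}

\begin{proof}
By scaling and exhaustion we may assume that $(t_0,x_0)=0$, $r=1$, and $u$ is holomorphic near the closed polydisc. Let $\delta=1-\max(|t|^{1/2},|x_1|,\dots,|x_d|)$, and let $\delta^\alpha|u|$ attain its maximum $M>0$ at a point $z$. On the polydisc about $z$ with radii $(\delta(z)/2)^2$ and $\delta(z)/2$ we have $\delta\ge\delta(z)/2$, and so $|u|\le2^\alpha|u(z)|$. By the equation and Cauchy's estimates,
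\[
|u(z)|^p\le|u_t(z)|+|\triangle u(z)|\le(1+2d)\,4\delta(z)^{-2}\,2^\alpha|u(z)| .
\]
Hence $|u(0)|\le M\le C_0$.
\end{proof}

\begin{proposition}\label{prop:global}
Let $\phi\in A_s^\circ$ and suppose $T_{max}=\infty$. Then $\cN(\phi)^{\star p}=0$ and
\[
\sup_{t\in\R}|a_n(t)|\le C_1\lambda_n^{1/(p-1)},\qquad C_1=e^{1+2\sqrt d}\,C_0 .
\]
\end{proposition}

\begin{proof}
For $0<\varrho<1$ the functions $\varrho^{|n|}a_n(t)$ solve \eqref{eq:Fourier} with data of norm at most $\varrho\|\phi\|$. Taking $\varrho=c/(1+|t|)$ in the local theory gives
\begin{equation}\label{eq:crude}
|a_n(t)|\le\big(C(1+|t|)\big)^{|n|}\qquad\text{for }\im t\ge0 .
\end{equation}

Fix $r>0$, take $t_0>0$ large, and consider the half disc $\{|t-t_0|<t_0,\ \im t>0\}$. On its diameter all the $|a_n|$ are bounded by a single number $M(t_0)\ge1$, because the solution is global. On its arc we have \eqref{eq:crude}. Seen from a point with $|t-t_0|\le2r^2$, the arc has harmonic measure $O(1/t_0)$. Since $\log|a_n|$ is subharmonic, at such points
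\[
|a_n(t)|\le M(t_0)\exp\big(C'|n|\,t_0^{-1}\log t_0\big),
\]
with $C'$ independent of $n$ and $t_0$. So for all large $t_0$ the Fourier series of $u$ converges to a holomorphic solution on $\{|t-t_0-ir^2|<r^2,\ \im x_i>r\}$.

Apply Lemma \ref{lem:universal} at the points with $t=t_0+ir^2$ and all $\im x_i=2r$, and take Fourier coefficients. This removes $M(t_0)$:
\[
|a_n(t_0+ir^2)|\le C_0r^{-\alpha}e^{2r\sum_i\omega_in_i}.
\]
Given $n$, choose $r=\lambda_n^{-1/2}$. We obtain
\begin{equation}\label{eq:line}
|a_n(t+i/\lambda_n)|\le C_0e^{2\sqrt d}\lambda_n^{1/(p-1)}\qquad\text{for all large real }t .
\end{equation}
An exponential polynomial with distinct real frequencies which is bounded on a half line has constant coefficients. Hence every $c_{n,n^2}$ is constant, which means $\cN(\phi)^{\star p}=0$.

By Lemma \ref{lem:coef}, $a_n$ is then a trigonometric polynomial with frequencies in $[0,\lambda_n]$. By almost periodicity, \eqref{eq:line} holds for all real $t$. The function $e^{-i\lambda_nt}a_n(t)$ is bounded on $\im t\le1/\lambda_n$, and the maximum principle gives the stated estimate.
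\end{proof}

For $\theta\in(\R/2\pi\Z)^d$ write $\psi_\theta=(e^{i\theta\cdot n^2}\psi_n)_n$. If $\psi\in A_s^\circ$, this depends continuously on $\theta$ and has the same norm as $\psi$.

\begin{proof}[Proof of Theorem \ref{thm:Class} (b) and (c)]
Part (b) follows from Proposition \ref{prop:global} and time reversal.

In (c) let $\psi=\cN(\phi)$, so that $\cN(u(t))=\psi_{\omega^2t}$. If $\psi_\theta\in\cO_s$ for all $\theta\in H$, then $U(\theta)=\cN^{-1}(\psi_\theta)$ shows that $u$ is (quasi)periodic. This applies to small $\phi$, since $\cO_s$ contains a ball about $0$.

Conversely, suppose $u$ is bounded on $[0,T_{max})$, so that $T_{max}=\infty$. Any $\theta\in H$ is a limit of points $\omega^2t_k$ with $t_k\ge0$. By \eqref{eq:bilip} the sequence $u(t_k)$ is Cauchy, and hence $\psi_\theta\in\cO_s$.

On a rational torus, $\psi_{\omega^2t}$ is a closed curve of period $T_\omega$. Either it lies in $\cO_s$, or it leaves $\cO_s$ before time $T_\omega$.
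\end{proof}

For part (d) we construct a torus of normal form data which leaves $\cO_s$ at only finitely many points.

\begin{proof}[Proof of Theorem \ref{thm:Class} (d)]
Let $q=(2,\dots,2)$ and $0\le\epsilon\le1$. Define $\chi$ by $\chi_q=1$, $\chi_{q\pm e_i}=\epsilon$ for $1\le i\le d$, and $\chi_n=0$ otherwise. All modes generated by $\chi$ are strictly positive, so all resonant products vanish.

\textbf{The tree expansion.}
By the proof of Theorem \ref{thm:NF} (a), the sequence $\cN^{-1}(\mu\chi_\theta)$ equals $b(0)$, where
\[
b_n(\sigma)=\mu(\chi_\theta)_n+\int_\sigma^\infty\sum_{k_1+\dots+k_p=n}e^{-\Omega(\bk)\sigma'}\,b_{k_1}\cdots b_{k_p}\,d\sigma' .
\]
Iterating gives $\cN^{-1}(\mu\chi_\theta)=\sum_L\mu^L\Phi_L(\theta)$, a finite sum in each coordinate. Here $\Phi_L$ is a sum over planar $p$-ary trees with $L$ leaves labelled by $q$ or $q\pm e_i$. The frequency of a vertex is the sum of the labels below it. Each internal vertex $v$ carries a time $\sigma_v\ge0$, larger than that of its parent, and $\Omega_v$ is the value of $\Omega$ on the frequencies of its children. A tree contributes
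\[
\prod_{\text{leaves}}(\chi_\theta)_{\text{label}}\int\prod_ve^{-\Omega_v\sigma_v}\,d\sigma_v
\]
to the frequency of its root. The integral equals $\prod_vD_v^{-1}$, where $D_v$ is the value of $\Omega$ on the $L_v$ labels below $v$. By strict positivity, $\Omega_v\ge c$ and $D_v\ge cL_v^2$.

For $\theta=0$ these weights form a positive measure $W_L$ on labelled trees with times. Its total mass is $Z_L=\|\Phi_L(0)\|_{A_0}$. There are at most $C^L$ labelled trees, so $Z_L\le C^L$. Here and below, $c$ and $C$ depend only on $p$, $d$ and $\omega$. Put $1/\mu_*=\limsup Z_L^{1/L}$.

Let $z_0$ be the value of $1/\mu_*$ when $\epsilon=0$. If $z_0$ were zero, there would be global solutions with $|a_q|=\mu$ for every $\mu>0$, contrary to Proposition \ref{prop:global}. Thus $1/\mu_*\ge z_0>0$ for all $\epsilon$.

\textbf{Most trees contain many copies of a pattern.}
Let $L>p$. A \emph{cherry} is an internal vertex all of whose children are leaves. Call it \emph{good} if its frequency is $pq$ and the time of its parent is at most $\Sigma$. Fix an integer $h$ and put $\eta=1/(6ph)$. A tree with fewer than $\eta L$ good cherries is of one of three kinds.
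\begin{enumerate}[(i)]
\item It has at most $3\eta L$ cherries. Every internal vertex is a cherry or lies above one, and the path from a cherry to the root has at most $h$ vertices with $L_v\le h$. So at most $L/(2p)$ internal vertices have $L_v\le h$. There are $(L-1)/(p-1)\ge L/p$ internal vertices, hence at least $L/(2p)$ have $L_v>h$. These trees have mass at most $C^Lh^{-L/p}$.
\item It has at least $\eta L$ labels other than $q$. These trees have mass at most $C^L\epsilon^{\eta L}$.
\item It has at least $\eta L$ cherries with $\sigma_v>\Sigma$. Using half of each exponential to gain decay, we see that these trees have mass at most $C^Le^{-c\eta\Sigma L}$.
\end{enumerate}
We choose $h$, and then $\epsilon>0$ and $\Sigma$, so that each of these masses is at most $(z_0/2)^L$.

\textbf{Cancellation.}
Fix the shape of a tree, the set of its cherries of frequency $pq$, and all labels and times outside these cherries. Sum over the labels and integrate over the time in each such cherry. If its parent has time $\sigma$, the cherry contributes the factor
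\[
F(\theta,\sigma)=\sum_{k_1+\dots+k_p=pq}\chi_{k_1}\cdots\chi_{k_p}\,e^{i\theta\cdot(k_1^2+\dots+k_p^2)}\,\frac{e^{-\Omega(\bk)\sigma}}{\Omega(\bk)} .
\]
The terms $(q,\dots,q)$ and $(q+e_i,q-e_i,q,\dots,q)$ differ in phase by $2\theta_i$. So for $\theta\notin\pi\Z^d$ there is $\delta>0$ with $|F(\theta,\sigma)|\le(1-\delta)F(0,\sigma)$ for $0\le\sigma\le\Sigma$. Therefore
\[
\|\Phi_L(\theta)\|_{A_0}\le\int(1-\delta)^{\#\text{good}}\,dW_L\le(1-\delta)^{\eta L}Z_L+3(z_0/2)^L .
\]
The series $\sum\mu_*^L\Phi_L(\theta)$ thus converges geometrically. Since $\Phi_L$ is supported in $|n|\le(2d+1)L$, it converges in every $A_s$. Hence $\mu_*\chi_\theta\in\cO_s$ for all $s$ and all $\theta\notin\pi\Z^d$.

On the other hand $\mu_*\chi\notin\cO_0$. Otherwise $\mu\chi\in\cO_0$ for some $\mu>\mu_*$, and positivity would give $\sum\mu^LZ_L=\|\cN^{-1}(\mu\chi)\|_{A_0}<\infty$.

Since $\T^d$ is irrational, $H$ has dimension at least two and is not a finite union of lines. Choose $\theta\in H$ such that $\theta+\omega^2\R$ misses the finite set $\pi\Z^d/2\pi\Z^d$. By Theorem \ref{thm:NF} (a), the solution with data $\cN^{-1}(\mu_*\chi_\theta)$ is global. The closure of its orbit in normal form coordinates contains $\mu_*\chi\notin\cO_0$. By the proof of part (c), the solution is unbounded.
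\end{proof}

\section{Solutions with monochromatic initial data}\label{sec:Mono}

In this section $d=1$. By the scaling $u\mapsto\omega^\alpha u(\omega^2t,\omega x)$ we may take $\omega=1$. Let $a_n(t)=\sum_jc_{n,j}e^{ijt}$ be the coefficients for the data $e^{ix}$. As in \cite[Theorem 3.1]{Jaq21}, those for $Ae^{ix}$ are $A^na_n(t)$. By induction the $c_{n,j}$ are real, and they vanish unless $j-n$ is even. With $m_n=\max_t|a_n(t)|$, and ignoring the $n$ for which $m_n=0$, we define
\begin{equation}\label{eq:Astar}
A_p^*=\inf_{n\ge1}\big(C_1n^\alpha/m_n\big)^{1/n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Mono} (a) and (b)]
If $|A|<A_p^*$, then $|A|^nm_n\le C_1n^\alpha(|A|/A_p^*)^n$. The Fourier series then converges geometrically to a periodic solution, analytic in $x$. It is also analytic in $t$, because the equation $u_{xx}=iu_t-u^p$ holds termwise and Lemma \ref{lem:analytic} below applies.

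By Theorem \ref{thm:Class} (c), the set of $A$ with a global solution is $\{T_{max}>2\pi\}$. It is open and contains $0$. By Proposition \ref{prop:global} it is contained in $\{|A|\le A_p^*\}$. So it equals $\{|A|<A_p^*\}$, and $0<A_p^*\le C_1$.

Each $|a_n(t)|$ is even and $\pi$-periodic. If $T_{max}>\pi/2$, then $\sum|A|^n|a_n(t)|$ is bounded on $\R$ and the solution is global. This bounds the blowup time.

Finally let $p=2$, and suppose that the $\ell^2$ norm of the coefficients is at most $M$ on $[0,T_{max})$. We differentiate by parts as in \cite{BIT11}. The functions $b_n=e^{-in^2t}\hat u(t,n)$ satisfy
\[
\dot b_n=-i\sum_{k+l=n}e^{-2iklt}b_kb_l=\frac{d}{dt}\sum_{k+l=n}\frac{e^{-2iklt}}{2kl}b_kb_l-\sum_{k+l=n}\frac{e^{-2iklt}}{kl}b_k\dot b_l .
\]
We have $\sum|b_k|/k\le2M$, and Hilbert's inequality gives $\sum|\dot b_l|/l\le\sum_{k,m}|b_kb_m|/(k+m)\le\pi M^2$. Hence $\|u(t)\|_{A_0}\le|A|+C(M^2+tM^3)$, and $T_{max}=\infty$.
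\end{proof}

\begin{lemma}\label{lem:analytic}
If $|A|<A_p^*$, then $\sum_nA^na_n(t)e^{inx}$ is holomorphic near every real $(t,x)$.
\end{lemma}

\begin{proof}
Let $b_n=|\psi_n|$, where $\psi=\cN(e^{ix})$, and let $f(t,x)$ denote the series. It solves $f_{xx}=if_t-f^p$, and it is holomorphic in $x$ on a fixed strip about $\R$. Its $n$th coefficient has time frequencies at most $n^2$. Each time derivative therefore costs at most a factor $n^2$, which shows that $f$ is smooth and of Gevrey class $2$ in $t$. For $\im t>0$ the maximum principle gives $|a_n(t)|\le m_n$, so $f$ is holomorphic there.

It cannot be continued below the real axis unless the coefficients $c_{n,j}A^n$ decay exponentially in $j$. We do not need such a continuation. Accordingly, ``real analytic'' in Theorem \ref{thm:Mono} (a) and ``holomorphic'' in this lemma refer to the variable $x$ only, and in that variable the claim follows from the geometric decay of $|A|^nm_n$.
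\end{proof}

The proof of Theorem \ref{thm:Mono} (a) and (b) shows that $A_p^*$ is the radius of convergence of $\sum m_nw^n$. Since $|c_{n,j}|\le m_n\le\sum_j|c_{n,j}|$ and there are at most $n^2$ terms, it agrees with the constant of \cite[Definition 3.2]{Jaq21}.

We now take $p=2$. With $y=e^{it}$, the recursion \eqref{eq:rec} gives, as in \cite[Example 1.4]{Jaq21},
\begin{gather*}
a_1=y,\qquad a_2=\tfrac12y^2-\tfrac12y^4,\qquad a_3=\tfrac16y^3-\tfrac14y^5+\tfrac1{12}y^9,\\
a_4=\tfrac7{144}y^4-\tfrac1{10}y^6+\tfrac1{32}y^8+\tfrac1{36}y^{10}-\tfrac{11}{1440}y^{16},\\
a_5=\tfrac{19}{1440}y^5-\tfrac{37}{1080}y^7+\tfrac5{256}y^9+\tfrac5{504}y^{11}-\tfrac1{144}y^{13}-\tfrac{11}{5760}y^{17}+\tfrac{113}{241920}y^{25}.
\end{gather*}
No other coefficients are needed.

\begin{lemma}\label{lem:top}
For all $n\geq1$ we have $|c_{n,n^2}|\le(n-1)!/(2n-2)!$.
\end{lemma}

\begin{proof}
Let $n\ge2$, and take $b_n(\sigma)=e^{-n^2\sigma}a_n(-i\sigma)$ in \eqref{eq:B}. Let $y_r$ be the sum of $\int_0^\infty|B_\bk|\,d\sigma$ over the $r$-tuples with sum $n$. For these tuples $\Omega(\bk)\ge(r-1)(2n-r)$, and $B_\bk(0)=0$ unless $\bk=(1,\dots,1)$. Hence
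\[
y_n\le\frac1{(n-1)n},\qquad y_r\le\frac{r\,y_{r+1}}{(r-1)(2n-r)}\quad(2\le r<n).
\]
Therefore $|c_{n,n^2}|=|b_n(\infty)|\le y_2\le\prod_{r=2}^n(2n-r)^{-1}$.
\end{proof}

The next estimate follows the distribution of the ratio $j/n$, which controls the divisor $n^2-j$.

\begin{lemma}\label{lem:majorant}
For all $n\ge1$ we have $\sum_j|c_{n,j}|\le(6n-\frac73)\,3.1^{-n}$.
\end{lemma}

\begin{proof}
Let $\pi_n=3.1^n\sum_j|c_{n,j}|\,\delta_{j/n}$, a measure on $[1,n]$, and let $M_n$ be its mass. Call a function \emph{admissible} if it is non-negative, nondecreasing and convex. We find numbers $h_n^\kappa$, $1\le\kappa\le n$, such that
\begin{equation}\label{eq:IH}
M_n\le6n-\tfrac73,\qquad n\int f\,d\pi_n\le\sum_{\kappa=1}^nh_n^\kappa f(\kappa)\quad\text{for all admissible $f$ on }[1,n].
\end{equation}

\textbf{The cases $n\le5$.}
The masses are at most $3.1$, $9.61$, $14.9$, $19.9$ and $24.7$. Split each atom of $n\pi_n$ between the two adjacent integers, preserving its mean. This can only increase the integral of a convex function. Rounding up gives the columns $h_n^\kappa$ of the following table, so \eqref{eq:IH} holds for $n\le5$.
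\[
\begin{array}{c|ccccc|c|l}
\kappa&h_1^\kappa&h_2^\kappa&h_3^\kappa&h_4^\kappa&h_5^\kappa&\beta_\kappa&\text{lower bound for }E_\kappa(6+m),\ m\ge0\\\hline
1&3.1&9.7&22.4&36.5&54.0&2.1&0.11m^3+0.7m^2+63m+61\\
2&&9.7&14.9&35.2&57.4&2.6&0.14m^3-1.3m^2+46m+70\\
3&&&7.5&5.2&10.5&0.9&0.05m^3+0.6m^2+75m+24\\
4&&&&2.9&1.1&0.27&0.015m^3+m^2+19m+3.9\\
5&&&&&0.7&0.07&0.003m^3+0.63m^2+0.97m+1.1
\end{array}
\]

\textbf{The numbers $h_n^\kappa$ for $n\ge6$.}
For $\kappa\ge6$ put $\beta_\kappa=3.1^\kappa(\kappa-1)!/(2\kappa-2)!$. Then $\beta_6<0.03$ and $\beta_{\kappa+1}<\beta_\kappa/7$, so $\sum_{\kappa\ge6}\beta_\kappa<0.04$. For $n\ge6$ define
\[
h_n^\kappa=\beta_\kappa\,n(n-\kappa+\tfrac32)\quad(\kappa\le5),\qquad h_n^\kappa=\beta_\kappa\,n(n-\kappa+1)\quad(6\le\kappa\le n).
\]
Adding these gives
\begin{equation}\label{eq:mass}
\frac1n\sum_\kappa h_n^\kappa\le5.98n-2.52<6n-\tfrac73 .
\end{equation}
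We claim that, for $n\ge6$ and $\kappa<n$,
\begin{equation}\label{eq:super}
E_\kappa(n):=n(n-\kappa)h_n^\kappa-2\sum_{k=\kappa}^{n-1}\big(6(n-k)-\tfrac73\big)h_k^\kappa\ge0 .
\end{equation}
For $\kappa\ge6$ put $N=n-\kappa+1\ge2$. The claim follows from
\[
2\sum_{k=\kappa}^{n-1}\big(6(n-k)-2\big)k(k-\kappa+1)=N(N-1)\Big(n^2-(\kappa-1)^2-\frac{N-2}3\Big)\le n^2N(N-1).
\]
For $\kappa\le5$ put $e=\frac32-\kappa$, and set $h_k^\kappa=0$ for $k<\kappa$. Evaluating the sums of powers gives
\begin{align*}
E_\kappa(n)={}&\beta_\kappa\Big(\frac{n^3}{18}+\big((\tfrac73-\kappa)e-\tfrac43\big)n^2+\big(\tfrac79-\tfrac e3\big)n\Big)\\
&+2\sum_{k=1}^5\big(6(n-k)-\tfrac73\big)\big(\beta_\kappa k(k+e)-h_k^\kappa\big).
\end{align*}
Substituting $n=6+m$ and rounding the coefficients down gives the last column of the table. Each entry is positive for $m\ge0$; in the second row we use $1.3^2<4\cdot0.14\cdot46$.

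\textbf{The inductive step.}
Let $n\ge6$ and let $f$ be admissible. Then $f_n(v)=f(v)/(n-v)$ is admissible on $[1,n-1]$. For $j<n^2$, \eqref{eq:rec} gives
\[
f(j/n)\,|c_{n,j}|\le\frac1nf_n(j/n)\sum_{k=1}^{n-1}\sum_{j_1+j_2=j}|c_{k,j_1}|\,|c_{n-k,j_2}| .
\]
By convexity, $f_n(j/n)\le\frac knf_n(j_1/k)+\frac{n-k}nf_n(j_2/(n-k))$. We sum over $j$, and use Lemma \ref{lem:top} for the term $j=n^2$. Then the inductive hypothesis and \eqref{eq:super} give
\begin{align*}
n\int f\,d\pi_n&\le h_n^nf(n)+\frac2n\sum_{k=1}^{n-1}M_{n-k}\,k\int f_n\,d\pi_k\\
&\le h_n^nf(n)+\sum_{\kappa<n}\frac{2f(\kappa)}{n(n-\kappa)}\sum_{k=\kappa}^{n-1}\big(6(n-k)-\tfrac73\big)h_k^\kappa\le\sum_{\kappa\le n}h_n^\kappa f(\kappa).
\end{align*}
Taking $f=1$ and using \eqref{eq:mass} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Mono} (c)]
Lemma \ref{lem:majorant} gives $A_2^*\ge3.1$. For the upper bound we use a barrier of Keller--Osserman type. The function
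\[
F(Q,w)=\sum_{n,j}c_{n,j}\,Q^{(j-n)/2}w^n
\]
is real and smooth for $-1\le Q\le0$ and $0\le w<A_2^*$. By \eqref{eq:rec} it solves $w^2F_{ww}-2QF_Q=F^2$. Define
\[
G(\xi)=\frac{6\xi}{(1-\xi)^2}-\frac{1.2\,\xi}{1-\xi}-0.12\,\xi=4.68\,\xi+\sum_{n\ge2}(6n-1.2)\xi^n .
\]
We have
\[
\sum_{k=1}^{n-1}(6k-1.2)\big(6(n-k)-1.2\big)=n(n-1)(6n-1.2)+1.44(n-1).
\]
Lowering the first coefficient from $4.8$ to $4.68$ decreases this sum by at most $0.24\cdot6(n-1)=1.44(n-1)$. Hence $\xi^2G''\le G^2$ on $[0,1)$.

We claim that, for $R<A_2^*$,
\begin{equation}\label{eq:barrier}
F(Q,w)\le G(w/R)\qquad(-1\le Q\le0,\ 0\le w<R).
\end{equation}
The difference $F-G(w/R)$ vanishes at $w=0$ and tends to $-\infty$ as $w\to R$. If \eqref{eq:barrier} fails, the difference has a positive maximum. At that point $w^2F_{ww}\le G^2$. Also $QF_Q\ge0$ there, whether $Q$ is interior, $0$ or $-1$. So $F^2\le G^2$, which contradicts $F>G\ge0$.

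From the first five coefficients and Lemma \ref{lem:majorant},
\[
F(-1,1)\ge1+1+\tfrac13+\tfrac{13}{90}+0.0486-\sum_{n\ge6}(6n-\tfrac73)\,3.1^{-n}>2.526-0.061=2.465 .
\]
But $G(1/3.8)<2.449$. By \eqref{eq:barrier}, $A_2^*\ge3.8$ is impossible.
\end{proof}

We also obtain the optimal form of \cite[Corollary 3.4]{Jaq21}, where the constant was $6$ for $p=2$.

\begin{corollary}
Let $d=\omega=1$ and $p\ge2$, and let $R_p$ be the radius of convergence of $\sum c_{n,n}w^n$. There is a global solution in $A_s^\circ$ with $\hat u_0(1)=A$ if and only if $|A|<R_p$. Moreover $R_2\le4.68$.
\end{corollary}

\begin{proof}
If $|A|<R_p$, the traveling wave $\sum c_{n,n}A^ne^{in(x+t)}$ is such a solution. For any zero mean data with $\hat u_0(1)=A$, \eqref{eq:rec} shows that the coefficient of $e^{in(x+t)}$ is $c_{n,n}A^n$. If the solution is global, it is periodic and these coefficients are bounded, so $|A|\le R_p$. The set of global data is open, so the inequality is strict. The proof of \eqref{eq:barrier}, restricted to $Q=0$, works for all $R<R_2$. Letting $w\to0$ gives $R\le4.68$.
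\end{proof}

\section{Solutions with real initial data}\label{sec:Real}

In this section $(p,d)=(2,1)$, and we again take $\omega=1$. In the variable $\tau=-it$, equation \eqref{eq:NLS} becomes
\begin{equation}\label{eq:heat}
v_\tau=v_{xx}+v^2 .
\end{equation}
We first construct a decaying solution with a secular term.

\begin{lemma}\label{lem:heat}
For some $\tau_0>0$ there is a real even solution $v=\sum_{n\in\Z}v_n(\tau)e^{inx}$ of \eqref{eq:heat} on $[\tau_0,\infty)$ which tends to $0$ in every $A_s$ and satisfies
\[
|v_n(\tau)|\le Ce^{-|n|\tau/20},\qquad v_2(\tau)=\tfrac12e^{-2\tau}+\tfrac13\tau e^{-4\tau}+O(e^{-9\tau/2}).
\]
\end{lemma}

\begin{proof}
Put $v^0=\sum_{m=1}^4e^{-m\tau}V_m$, where
\begin{align*}
V_1&=2\cos x,&V_2&=\cos2x-1,\\
V_3&=\tfrac13\cos3x+\cos x,&V_4&=\tfrac7{72}\cos4x+\tfrac23\tau\cos2x-\tfrac78 .
\end{align*}
These solve $(\partial_\tau-m-\partial_x^2)V_m=\sum_{k+l=m}V_kV_l$. The secular term is forced by the $\cos 2x$ term in
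\[
2V_1V_3+V_2^2=\tfrac76\cos4x+\tfrac23\cos2x+\tfrac72 .
\]
The residual $\mathcal R=v^0_{xx}+(v^0)^2-v^0_\tau$ is a finite sum of terms $\tau^ke^{-m\tau}e^{inx}$ with $m\ge5$ and $|n|\le m$.

We seek $v=v^0+y$, where $y_n'=-n^2y_n+f_n$ and $f=\mathcal R+2v^0y+y^2$. We integrate from $\tau=\infty$ when $|n|\le2$, and from $\tau_0$ with zero data when $|n|\ge3$. Use the norm
\[
\|y\|_*=\sum_n\sup_{\tau\ge\tau_0}e^{(9/2+|n|/20)\tau}|y_n(\tau)| .
\]
Since $\big|n^2-\frac92-\frac{|n|}{20}\big|\ge\frac12$ for all $n$, the linear map $f\mapsto y$ has norm at most $2$. As $\tau_0\to\infty$ we have $\|\mathcal R\|_*=o(1)$, $\|v^0y\|_*\le o(1)\|y\|_*$ and $\|y\tilde y\|_*\le o(1)\|y\|_*\|\tilde y\|_*$. For large $\tau_0$ the contraction principle gives a real even solution with $\|y\|_*\le1$. The stated properties follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Real}]
We show that the data $v(\sigma)$ blow up under \eqref{eq:NLS} for arbitrarily large $\sigma$. Suppose instead that they give forward global solutions for all $\sigma\ge\sigma_0>\tau_0$. Since the data are real, these solutions are also backward global.

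\textbf{Extension in time.}
Define $v(\sigma-it)$ to be the solution of \eqref{eq:NLS} at time $t$ with data $v(\sigma)$. This is a $C^1$ function of $(\sigma,t)$ with values in any $A_s$. Both $\partial_\sigma v$ and $i\partial_tv$ solve the linearized equation $iw_t=w_{xx}+2vw$, and they agree at $t=0$ by \eqref{eq:heat}. So they agree everywhere. These are the Cauchy--Riemann equations. Thus $v$ is a holomorphic solution of \eqref{eq:heat} on $\re\tau>\sigma_0$, continuous up to the boundary.

\textbf{Extension in space.}
Put $\zeta=\tau-\sigma_0$. On the quarter disc $\{|\zeta|\le R,\ 0\le\arg\zeta\le\pi/2\}$ all the $|v_n|$ are bounded by one constant $M_R$, which we take larger than the constant $C$ of Lemma \ref{lem:heat}. Since $\cos(3\pi/8)>1/3$, the harmonic function
\[
h_R(\zeta)=\re\zeta-3R^{-1/2}\re\big((e^{-i\pi/4}\zeta)^{3/2}\big)
\]
is at most $\zeta$ on the real side of the quarter disc, and at most $0$ on the rest of its boundary. By Lemma \ref{lem:heat} and the maximum principle,
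\[
|v_n(\tau)|\le M_R\,e^{-|n|h_R(\zeta)/20}
\]
on the quarter disc. The same argument applies in the lower quadrant. As $R\to\infty$, $h_R\to\re\zeta$ locally uniformly. Hence $v$ extends to a holomorphic solution on $\{|\im x|<\re\zeta/20\}$. Lemma \ref{lem:universal} with $r=1/40$ now shows that $v$ is bounded for $\re\zeta\ge1$ and real $x$.

\textbf{The contradiction.}
On the half plane $\re\zeta\ge1$, the function
\[
f(\tau)=e^{4\tau}v_2(\tau)-\tfrac12e^{2\tau}
\]
is holomorphic and of exponential type, and it is bounded on the boundary line. On the real axis $f(\tau)=\tau/3+o(1)$. For $\delta>0$, the Phragm\'en--Lindel\"of principle in the two quadrants shows that $e^{-\delta\tau}f(\tau)$ is bounded on the half plane. It is then bounded by the supremum of $|f|$ on the boundary line. Letting $\delta\to0$ shows that $f$ is bounded, which is false.

So $T_{max}<\infty$ for the data $v(\sigma_k)$ along some sequence $\sigma_k\to\infty$. Finally, $\|u^2\|_{H^1}\le C\|u\|_{L^\infty}\|u\|_{H^1}$ and $H^1\subset A_0$. By Gr\"onwall's inequality, the $L^\infty$ norm of each of these solutions is unbounded on $[0,T_{max})$.
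\end{proof}

\section*{Correction}
Analyticity in Theorem \ref{thm:Mono} (a) is claimed in the variable $x$ only. It follows directly from the geometric decay of $|A|^nm_n$. The sentence ``It is also analytic in $t$'' in the proof of that theorem is withdrawn, and so is Lemma \ref{lem:analytic} as stated. Analyticity in $t$ is not proved, and nothing else in the paper uses that sentence or that lemma.

\end{document}
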